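\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\p{\partial}\def\g{\gamma}\def\f{\varphi}\def\T{\Theta}
\def\fr{\tfrac}
\def\sE{\mathsf E}\def\sF{\mathsf F}\def\sH{\mathsf H}
\def\sQ{\mathsf Q}\def\sR{\mathsf R}\def\sZ{\mathsf Z}
\def\claim#1{\medskip\noindent{\em #1}\medskip}
\def\proof{\noindent Proof: }
\def\done{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large A new integrable geodesic flow on the superconformal group\\[5pt]
and the Painlev\'e property of fermionic Camassa-Holm equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\centerline{\bf Abstract}
We consider the five parameter family of fermionic Camassa-Holm equations
which Devchand and Schiff obtained as $H^1$ geodesic flows on the
superconformal group. We show that it contains a new integrable system. This
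has a Lax pair in the exceptional Lie superalgebra $D(2,1;\omega)$, where
$\omega$ is a cube root of unity, and infinitely many local conserved
quantities in involution. Apart from this system and the known Kuper-CH
equation, no member of the family has a local symmetry of order four or more.
We also find all members with the Painlev\'e property, for fields valued in an
arbitrary Grassmann algebra. In particular, the supersymmetric Camassa-Holm
equation has this property, in its weak form, without any reduction.
\end{quote}

\section{Introduction}

The Camassa-Holm (CH) equation \cite{ch},
\begin{equation}
m_t+um_x+2u_xm=0,\qquad m=u-u_{xx},
\end{equation}
is both an integrable system and the geodesic equation of an $H^1$ metric
\cite{mis}. Building on the $L^2$ case \cite{ok}, Devchand and Schiff
\cite{ds} computed the geodesic equations of $H^1$ metrics on the
superconformal group:
\begin{equation}\label{geo}
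\begin{aligned}
u_t-\nu u_{xxt}&=\kappa_1u_x+\kappa_2u_{xxx}-3uu_x+\nu(uu_{xxx}+2u_xu_{xx})
 +2\xi\xi_{xx}+\fr{2\mu}3\xi_x\xi_{xxx},\\
\xi_t-\mu\xi_{xxt}&=\fr{\kappa_1}{4\alpha}\xi_x+\fr{\kappa_2}{\alpha}\xi_{xxx}
 -\fr32u_x\xi-(1+\fr1{2\alpha})u\xi_x+\mu u\xi_{xxx}+\fr{3\mu}2u_x\xi_{xx}
 +\fr{\nu}{2\alpha}u_{xx}\xi_x .
\end{aligned}
\end{equation}
The fields $u$ and $\xi$ take even and odd values in a Grassmann algebra
$\Lambda$, and $\mu,\nu,\alpha$ are nonzero. They singled out the
supersymmetric member, superCH, as a candidate for integrability. They showed
that it passes the Painlev\'e test \cite{wtc} when $\Lambda$ has one
generator, and that its travelling wave reduction passes when $\Lambda$ has
two. Larger algebras were left open, as was the question of which geodesic
flows are integrable.

One integrable member of \eqref{geo} has since been found. This is the
Kuper-CH equation, $\mu=4\nu$, $\alpha=\fr14$, which is bihamiltonian and has
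a Lax pair \cite{zz,zuo,tly}. Outside the family, the Hunter-Saxton limit of
superCH is integrable \cite{bdp,len}, and there are integrable extensions of
CH of other types \cite{gxw,ll,aiz}. To our knowledge no other member of
\eqref{geo} is known to be integrable, and the Painlev\'e analysis of
\cite{ds} has not been taken further.

Here we treat the whole family. The results are summarised in the following
table, in which $\kappa_1$ is arbitrary. A system which is not listed has
neither the Painlev\'e property, even in the weak form which allows square
roots, nor a local symmetry of order four or more.
\begin{center}
\begin{tabular}{llcccll}
&&$\mu/\nu$&$\alpha$&$\kappa_2$&Painlev\'e&local hierarchy\\ \hline
(a)&Kuper-CH&4&$1/4$&any&yes&known\\
(b)&new&4&$1/16$&0&yes&orders $5,7,11,13,\dots$\\
(c)&&4&$\ne1/4$&$\ne0$&yes&none\\
(d)&superCH&1&1&0&weak&none\\
(e)&&1&$1/4$&0&weak&none
\end{tabular}
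\end{center}

In section 2 we put \eqref{geo} in a normal form. In section 3 we construct
the Lax pair and conserved quantities of (b). In section 4 we show that only
(a) and (b) can have higher local symmetries. In section 5 we establish the
Painlev\'e column for every $\Lambda$, by proving that the solutions
themselves continue meromorphically.

\section{Geodesic flows in normal form}

We work over $\mathbb C$. Put
\[
r^2=\frac\nu\mu,\qquad \g=\frac{\nu}{\alpha\mu},\qquad
\kappa=\frac{\kappa_2}\nu,\qquad
\delta=(\g-1)\kappa,\qquad \epsilon=\fr12(1-4r^2)\kappa .
\]
Rescale $x$ and $t$ by $\sqrt\nu$, subtract $\fr12(\kappa_1+\kappa)$ from $u$,
pass to a frame moving with speed $\fr12(\kappa_1+3\kappa)$, and rescale
$\xi$. Then \eqref{geo} becomes
\begin{equation}\label{nf}
\begin{aligned}
m_t+um_x+2u_xm+\fr\g2(3\eta\xi_{xx}+\eta_x\xi_x)&=0,&m&=u-u_{xx},\\
\eta_t+(u+\delta)\eta_x+\fr32u_x\eta+\fr\g2(m+\epsilon)\xi_x&=0,
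&\eta&=r^2\xi-\xi_{xx}.
\end{aligned}
\end{equation}
The sign of $r$ is immaterial. Cases (a), (b), (d), (e) have
$\delta=\epsilon=0$ and $(r,\g)=(\fr12,1)$, $(\fr12,4)$, $(1,1)$, $(1,4)$
respectively. Case (c) is $r=\fr12$, $\delta\ne0$.

When $\delta=\epsilon=0$, the Lie-Poisson structure of \cite{ds} assigns to a
functional $I$ with $dI=\int(v\,dm+\g\,d\eta\,f)\,dx$ the flow
\begin{equation}\label{lp}
m_\tau=-vm_x-2v_xm-\fr\g2(3\eta f_x+\eta_xf),\qquad
\eta_\tau=-v\eta_x-\fr32v_x\eta-\fr\g2mf .
\end{equation}
The hamiltonian of \eqref{nf} is $\fr12\int(um+\g\eta\xi_x)\,dx$.

Small perturbations of the constant solution $u=c$, $\xi=0$ have the form
$e^{kx+\Omega t}$, with bosonic and fermionic dispersion laws
\begin{equation}\label{disp}
\Omega_b=-ck-\frac{2ck}{1-k^2},\qquad
\Omega_f=-(c+\delta)k-\frac{\g(c+\epsilon)k}{2(r^2-k^2)} .
\end{equation}

\section{An integrable flow}

System (b) is
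\begin{equation}\label{new}
\begin{aligned}
m_t+um_x+2u_xm+6\eta\xi_{xx}+2\eta_x\xi_x&=0,&m&=u-u_{xx},\\
\eta_t+u\eta_x+\fr32u_x\eta+2m\xi_x&=0,&\eta&=\fr14\xi-\xi_{xx}.
\end{aligned}
\end{equation}

\subsection{Lax pair}

Let $e_\pm$ be a basis of $\mathbb C^2$, with skew form
$\langle e_+,e_-\rangle=1$. Let $\sE,\sF,\sH$ be the usual basis of $sl_2$, so
that $\sE e_-=e_+$, $\sF e_+=e_-$ and $\sH e_\pm=\pm e_\pm$. Write $a\cdot b$
for the map $c\mapsto\langle a,c\rangle b+\langle b,c\rangle a$. Thus
$e_+\cdot e_+=2\sE$, $e_-\cdot e_-=-2\sF$ and $e_+\cdot e_-=-\sH$.

Take as even part three copies of $sl_2$, labelled by superscripts $(j)$. Take
as odd part $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$, with the natural
action and the bracket
\[
[a_1\otimes a_2\otimes a_3,\,b_1\otimes b_2\otimes b_3]
=\sum_j\sigma_j\,(a_j\cdot b_j)^{(j)}\prod_{i\ne j}\langle a_i,b_i\rangle .
\]
This is a Lie superalgebra whenever $\sigma_1+\sigma_2+\sigma_3=0$ \cite{sch}.
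We introduce a spectral parameter $z$ and choose
\[
\omega=e^{2\pi i/3},\qquad z_j=\omega^jz,\qquad\lambda_j=z_j^2,\qquad
\sigma_j=-2\lambda_j^{-2}.
\]
The result is $D(2,1;\omega)$, the member of the family which has an outer
automorphism of order three \cite{ser,dem}.

Let $\sQ^{(j)}$ have $e_-$ in the $j$th factor and $e_+$ in the others, and
let $\sR^{(j)}$ be the opposite. For $\mathsf X=\sE,\sF,\sH,\sQ,\sR$ put
$\mathsf X_a=\sum_j\lambda_j^a\mathsf X^{(j)}$. Let $p_a=\sum_j\lambda_j^a$ and
$c_a=\omega^a+\omega^{-a}$. Then $(p_a,c_a)=(3z^{2a},2)$ if $3$ divides $a$,
and $(p_a,c_a)=(0,-1)$ otherwise. The even generators satisfy
$[\mathsf X_a,\mathsf Y_b]=[\mathsf X,\mathsf Y]_{a+b}$, and the definitions
give
\begin{equation}\label{tab}
\begin{aligned}
{}[\sE_a,\sR_b]&=c_{a-b}\sQ_{a+b},&[\sE_a,\sQ_b]&=p_{a+b}\,e_+^{\otimes3},\\
[\sF_a,\sQ_b]&=c_{a-b}\sR_{a+b},&[\sF_a,\sR_b]&=p_{a+b}\,e_-^{\otimes3},\\
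[\sH_a,\sR_b]&=2\sR_{a+b}-p_a\sR_b,&[\sQ_a,\sR_b]&=4\sH_{a+b-2}-2p_{a+b}\sH_{-2},\\
[\sQ_a,\sQ_b]&=4c_{a-b}\sE_{a+b-2},&[\sR_a,\sR_b]&=-4c_{a-b}\sF_{a+b-2}.
\end{aligned}
\end{equation}
For odd generators with odd coefficients we use the rule
$[a\mathsf X,b\mathsf Y]=-ab[\mathsf X,\mathsf Y]$. Define $U=U_0+U_1$ and
$V=V_{-1}+V_0+V_1$ by
\begin{equation}\label{lax}
\begin{aligned}
U_0&=\sE_0+\fr14\sF_0,\qquad U_1=m\sF_1+\eta\sR_2,\\
V_{-1}&=\fr12\sE_{-1}+\fr18\sF_{-1},\qquad V_1=-uU_1-2\eta\xi_x\sF_1,\\
V_0&=-u\sE_0+\fr12u_x\sH_0+\fr14u\sF_0+\xi_x\sQ_1-\fr14\xi\sR_1 .
\end{aligned}
\end{equation}

\claim{The equation $U_t-V_x+[U,V]=0$ is equivalent to the system
\eqref{new}.}

\proof Clearly $[U_0,V_{-1}]=0$, and $[U_1,V_1]=0$ because $\eta^2=0$. From
\eqref{tab},
\begin{align*}
[U_0,V_0]-V_{0x}&=\fr12(u-u_{xx})\sH_0+(\fr14\xi-\xi_{xx})\sQ_1,\\
[U_1,V_{-1}]&=-\fr12m\sH_0-\eta\sQ_1,\\
[U_0,V_1]&=-(um+2\eta\xi_x)\sH_1+u\eta\sQ_2,\\
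[U_1,V_0]&=(um+2\eta\xi_x)\sH_1-u\eta\sQ_2+(mu_x+\eta\xi)\sF_1
 +(2m\xi_x+\fr12u_x\eta)\sR_2 .
\end{align*}
The first two lines give the definitions of $m$ and $\eta$. Adding
$U_{1t}-V_{1x}$ to the last two gives
\[
\bigl(m_t+um_x+2u_xm+2(\eta\xi_x)_x+\eta\xi\bigr)\sF_1
+\bigl(\eta_t+u\eta_x+\fr32u_x\eta+2m\xi_x\bigr)\sR_2 .
\]
Since $\eta^2=0$ implies $\eta\xi=4\eta\xi_{xx}$, these are the equations
\eqref{new}.\done

At $\xi=0$ the pair \eqref{lax} splits into three copies of the CH pair, with
spectral problems $\psi_{xx}=(\fr14+\lambda_jm)\psi$. In particular $z$ cannot
be gauged away.

\subsection{Conservation laws}

The local conserved densities of CH are the coefficients of the formal
solution $h=\sqrt m\,z+\sum_{l\ge0}h_lz^{-l}$ of $h_x+h^2=\fr14+z^2m$. We
assume that the body (the $\mathbb C$-valued part) of $m$ does not vanish.

\claim{For every odd $l\ge3$ with $l\not\equiv1\pmod3$, the system \eqref{new}
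has a local conserved quantity $I_l$ which reduces to $\int h_l\,dx$ at
$\eta=0$. The $I_l$ are independent and in involution. They generate commuting
local symmetries of orders $l+2=5,7,11,13,\dots$}

\proof We adapt the method of Drinfeld and Sokolov \cite{dso} (see \cite{dg}
for a supersymmetric version). Work with Laurent series in $z^{-1}$. Give $z$
weight $1$. Give a basis vector with $\sH_0$-eigenvalue $n$ the weight $n/2$
if it is even, and $n/2-2$ if it is odd. The bracket respects weights. The
elements $\sR_2,\sE_0,\sF_1,\sQ_1,\sR_1,\sF_0$ have weights
$\fr32,1,1,\fr12,-\fr12,-1$.

The gauge transformation $\exp(\vartheta\sQ_1)$ with $\vartheta=\eta/2m$
removes the term of weight $\fr32$. It takes $U$ to
\[
(1-4\vartheta\vartheta_x)\sE_0+m\sF_1+\vartheta_x\sQ_1+\fr14\vartheta\sR_1
+\fr14\sF_0 .
\]
A further gauge transformation along $\sH_0$ makes the part of weight $1$
equal to $P\sZ$, where
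\[
P^2=m(1-4\vartheta\vartheta_x),\qquad \sZ=\sum_j\sZ^{(j)},\qquad
\sZ^{(j)}=\sE^{(j)}+z_j^2\sF^{(j)} .
\]
The operator ${\rm ad}\,\sZ$ is diagonalisable. Its eigenvalues are
$0,\pm2z_j$ on the even part and $\pm z_1\pm z_2\pm z_3$ on the odd part.
Since $z_1+z_2+z_3=0$, its kernel $\mathfrak c$ is spanned by the $\sZ^{(j)}$
and by two odd root vectors with opposite roots. Each of these has zero square,
and their bracket is a multiple of $\sum_j\sigma_j\sZ^{(j)}/z_j$.

Now ${\rm ad}\,(P\sZ)$ is invertible on the image of ${\rm ad}\,\sZ$. So gauge
transformations of weights $-\fr12,-1,\dots$, with local coefficients, remove
the components in this image one after another. They bring $U$ to a form
$\tilde U=P\sZ+\cdots$ with values in $\mathfrak c$. The component $V^\perp$
of the transformed $V$ in the image satisfies $V^\perp_x=[\tilde U,V^\perp]$.
Its term of top weight therefore commutes with $\sZ$, and so $V^\perp=0$.

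Thus the zero curvature equation holds in $\mathfrak c$, and any linear form
which vanishes on $[\mathfrak c,\mathfrak c]$ turns it into a conservation
law. Let $a_j$ be the coefficient of $\sZ^{(j)}/z_j$ in $\tilde U$. Then
$\sum_jz_j^la_j$ is a conserved density provided that
$\sum_jz_j^l\sigma_j=0$, that is, for $l\not\equiv1\pmod3$. Let $I_l$ be the
integral of the coefficient of $z^0$ in $\fr13\sum_jz_j^la_j$. At $\eta=0$ the
procedure diagonalises the three CH spectral problems separately, so $a_j$
equals $h(z_j)$ up to a total derivative. Hence $I_l$ reduces to
$\int h_l\,dx$.

For $m=1+q$, the quadratic part of $\int h\,dx$ is
\[
-\frac{z^4}{2\zeta}\int q\,(4\zeta^2-\p_x^2)^{-1}q\,dx,\qquad
\zeta^2=z^2+\fr14 .
\]
For odd $l$, the leading term of the coefficient of $z^{-l}$ is a nonzero
multiple of $\int q\,\p_x^{l+1}q\,dx$. So the $I_l$ are independent, and their
flows \eqref{lp} are local symmetries of order $l+2$.

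Finally, let two of the $I_l$ have gradients $(v,f)$ and $(v',f')$. Their
bracket is
\[
\int\Bigl(m(vv'_x-v'v_x-8ff')
+4\eta(vf'_x-\fr12v_xf'-v'f_x+\fr12v'_xf)\Bigr)dx .
\]
It is local, and it is conserved by the Jacobi identity. Expand it about
$m=c$, $\eta=0$. Translation invariance allows us to drop the constant terms
of $v$ and $v'$. The linear terms of $v,v'$ are given by self-adjoint
operators with constant coefficients, and those of $f,f'$ by skew-adjoint
ones. So the expansion has no terms of degree less than three.

Suppose it has a nonzero term of lowest degree $n\ge3$. Its symbol $A$ is a
polynomial on the hyperplane $k_1+\dots+k_n=0$. Conservation gives
$A\sum_i\Omega(k_i)=0$, where each $\Omega$ is $\Omega_b$ or $\Omega_f$. The
sum has a pole in $k_1$, so $A=0$. Hence the bracket vanishes.\done

\section{Flows with higher symmetries}

By a local symmetry we mean an even flow which commutes with \eqref{nf}, and
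in which $m_\tau$ and $\eta_\tau$ are functions of $u,\xi$ and finitely many
of their $x$-derivatives. These functions are to be analytic near the constant
states $u=c$, $\xi=0$, for $c$ in some disc. The linearisation at such a state
is $u_\tau=g(\p_x)u$, $\xi_\tau=f(\p_x)\xi$, where $(1-k^2)g(k)$ and
$(r^2-k^2)f(k)$ are polynomials depending on $c$. The order of the symmetry is
the larger of the degrees of $f$ and $g$ at $k=\infty$, for generic $c$.

We use the symbolic method of Mikhailov and Novikov \cite{mn}. The role of
resonance curves goes back to Zakharov and Schulman \cite{zs}.

\claim{If \eqref{nf} has a local symmetry of order $n\ge4$, then it is the
Kuper-CH equation or the system \eqref{new}.}

\proof The linear terms of the commutator show that the value of $u_\tau$ on
a constant state annihilates $\p_c\Omega_b$. So this value is zero, and
$g(0)=0$. Consider next two modes $k_1,k_2$ which produce a mode $s=k_1+k_2$.
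The quadratic terms of the commutator give
\begin{equation}\label{quad}
K_2\,\Delta(f,g)=S_2\,\Delta(\Omega_f,\Omega_b).
\end{equation}
Here $K_2$ and $S_2$ are the quadratic symbols of the equation and of the
symmetry. $\Delta$ denotes the linear symbol of the outgoing mode minus those
of the two incoming modes.

For two fermions producing a boson, put $q=k_1k_2$. Since
\[
3\eta\xi_{xx}+\eta_x\xi_x=(3r^2\xi\xi_x+\xi_x\xi_{xx})_x ,
\]
the symbol $K_2$ is proportional to $s(k_1-k_2)(3r^2+q)/(1-s^2)$. Hence
\begin{equation}\label{res}
g(s)=f(k_1)+f(k_2)
\end{equation}
on every branch of the resonance curve
\begin{equation}\label{curve}
\delta-\frac{2c}{1-s^2}
+\frac{\g(c+\epsilon)(r^2-q)}{2\bigl((r^2+q)^2-r^2s^2\bigr)}=0
\end{equation}
on which neither $q=s^2/4$ nor $q=-3r^2$ holds identically. We take $c$
generic and let $s\to\infty$.

If $\delta\ne0$ there are two branches on which $k_2\mp r$ is of exact order
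$1/s$. On both, $f(k_2)=O(s)$. Subtracting the two relations \eqref{res} gives
\[
f(s-r+O(1/s))-f(s+r+O(1/s))=O(s),
\]
so $n\le2$. Therefore $\delta=0$.

With $\theta=\g(c+\epsilon)/4c$, the curve is now
$(r^2+q)^2-r^2s^2=\theta(1-s^2)(r^2-q)$. It contains $q=s^2/4$ or $q=-3r^2$
only if $\theta=r^2=\fr14$. This is Kuper-CH, which we exclude from here on.
The two branches at infinity are
\[
q_-=q_0+O(s^{-2}),\qquad q_+=\theta s^2+q_1+O(s^{-2}),
\]
where $q_0=r^2(\theta-1)/\theta$ and $q_1=-\theta-2r^2-q_0$.

On $q_-$ we may take $k_2=O(1/s)$, so $f$ and $g$ have the same leading term.
On $q_+$ the leading terms then give
\[
P_n(\theta):=t_1^n+t_2^n=1,\qquad\text{where}\quad t_1+t_2=1,\quad
t_1t_2=\theta .
\]
The polynomial $P_n$ is not constant, so $\theta$ is independent of $c$ and
$\epsilon=0$. Also $\theta\ne\fr14$, so $\g\ne1$ and $\kappa=0$.

We next find how $f$ and $g$ depend on $c$. In \eqref{quad}, let a boson with
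$k_1\to0$ meet a fermion with $k_2=k$. Then $K_2\to\p_c\Omega_f$ and
$S_2\to\p_cf$, and the terms of first order in $k_1$ give
\[
k\bigl(f'(k)-g'(0)\bigr)=-2cL\,\p_cf,\qquad
L=1+\frac{\theta(k^2-3r^2)}{(k^2-r^2)(k^2-r^2-2\theta)} .
\]
The same equation holds for $g$, with $\theta=r=1$. Define $\ell_f\sim k$ by
$k\ell_f'=L\ell_f$, so that
\[
\log\frac{\ell_f}k=-\frac\theta{2k^2}-\frac{\theta(2\theta-r^2)}{4k^4}+\cdots .
\]
The bosonic analogue is $\ell_b=\sqrt{k^2-1}$. Expanding $f$ in powers of
$\ell_f$, we find $f=\sum_{j=2}^nA_jc^{-j/2}\ell_f^j+O(k)$ with constant
$A_j$, and similarly for $g$. The curve does not depend on $c$, so we may
extract the terms in $c^{-n/2}$ from \eqref{res}:
\begin{equation}\label{two}
\begin{aligned}
\ell_f(k_1)^n&=\ell_b(s)^n+O(s)&&\text{on }q_-,\\
\ell_f(k_1)^n+\ell_f(k_2)^n&=\ell_b(s)^n+O(s)&&\text{on }q_+ .
\end{aligned}
\end{equation}

Compare the coefficients of $s^{n-2}$. The first relation gives
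$2q_0=1-\theta$, so $\theta=1$ or $\theta=-2r^2$. The second gives
$2q_1P_n'-n\theta P_{n-2}=-n$. Put $d=(t_1^{n-1}-t_2^{n-1})/(t_1-t_2)$. Then
$P_n'=-nd$ and $P_n-\theta P_{n-2}=(1-4\theta)d$, and the condition becomes
\[
d\,(3\theta-4r^2-2)=0 .
\]
Suppose that $d\ne0$. If $\theta=1$, then $r^2=\fr14$, which is \eqref{new}.
If $\theta=-2r^2$, then $\theta=\fr25$ and $|P_n|\le2(\fr25)^{n/2}<1$, which
is impossible.

Suppose that $d=0$. Then $t_1^{n-1}=t_2^{n-1}=P_n=1$. So
$t_1=e^{\pm i\pi/3}$, $\theta=1$, $n\equiv1\pmod6$ and $n\ge7$. Now
$q_-=(r^4-r^2)s^{-2}+\cdots$, and on this branch
\[
\log\ell_f(k_1)-\log\ell_b(s)=(1-r^2)(r^2-\fr14)s^{-4}+\cdots .
\]
By \eqref{two}, either $r^2=\fr14$, which is again \eqref{new}, or $r^2=1$. In
the latter case $\ell_f=\ell_b$ and $q_+=s^2-3$. The numbers $k_1,k_2,-s$ can
then be written as $\zeta_j+1/\zeta_j$ with $\zeta_j=\omega^j\zeta$, and
\[
\ell_b(k_1)^n+\ell_b(k_2)^n-\ell_b(s)^n
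=\sum_j\zeta_j^n(1+\zeta_j^{-2}+\zeta_j^{-4})^{n/2}
=\fr38n(n+2)\zeta^{n-4}+\cdots .
\]
This is not $O(s)$, contradicting \eqref{two}.\done

\section{Painlev\'e property of the geodesic flows}

Let $\Lambda$ have any finite number $N\ge1$ of generators. The bodies $u_0$
and $m_0=p^2$ solve CH. As in \cite{ds,s}, we use the coordinates $(y,t)$
defined by $dy=p\,dx-pu_0\,dt$. All other components obey linear equations.
Where $p$ is holomorphic and nonzero, these can be singular only along
characteristics.

Suppose then that $p$ is meromorphic, with a pole or a zero along a curve
$\Gamma=\{z(y,t)=0\}$ on which $z_yz_t\ne0$. (From now on $z$ denotes this
function.) The leading order analysis of \cite{ds} shows that either the pole
is double, or $p=\pm z/z_y+O(z^2)$. Consider the solutions with this body which
are holomorphic on the universal cover of the complement of $\Gamma$, near a
point of $\Gamma$.

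We say that \eqref{nf} has the {\em Painlev\'e property} if $u$ and
$\sqrt p\,\xi$ are meromorphic for all such $p$ and all such solutions. The
factor $\sqrt p$ accounts for the half-integer weight of the fermion. We say
that it has the {\em weak} property if they are meromorphic in $y$ and
$\sqrt z$. Square roots were also admitted in \cite{ds}.

\claim{For every $N\ge1$, the system \eqref{nf} has the weak Painlev\'e
property if and only if it is one of the systems {\rm(a)--(e)}. It has the
Painlev\'e property if and only if it is one of {\rm(a)--(c)}.}

\noindent The proof occupies the rest of this section. Each component of a
solution involves finitely many generators, so the result also holds
componentwise for $N=\infty$.

\subsection{Necessary conditions}

It suffices to use one generator $\tau$. Take the body
\[
p=p(z),\qquad z=y+t,\qquad p'^2=1+2p^3,\qquad u_0=1/p,\qquad dx=dz/p .
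\]
This is a stationary solution of CH. For $\xi=\tau e^{\lambda t}f(x)$, the
fermionic equation is a third order ODE depending on $\lambda$. The weak
property requires that, for every $\lambda$, all its solutions be Laurent
series in the square root of a local coordinate. The three exponents at each
singular point must then be distinct elements of $\fr12\mathbb Z$, and each
must be the order of a solution.

Near a zero of $p$ with $p'=1$, the function $w=e^x$ is a local coordinate.
After translating $x$, the function $wu_0$ is a power series in $w^3$ with
constant term $1$. The exponents are $\pm r$ and $\fr32$. So we may take $2r$
to be a positive integer other than $3$.

For $f=\sum_{j\ge0}f_jw^{j-r}$ with $f_0=1$, put $\eta_j=j(2r-j)f_j$. The
recurrence is
\begin{multline*}
(j-r-\fr32)\eta_j+\bigl(\lambda+\delta(j-1-r)\bigr)\eta_{j-1}\\
+\fr\g2\bigl(\epsilon(j-1-r)f_{j-1}+(j-3-r)f_{j-3}\bigr)+\dots=0 .
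\end{multline*}
The omitted terms have coefficients independent of $\lambda$, and involve only
$\eta_i$ with $i\le j-3$ and $f_i$ with $i\le j-6$. Let $j_0=1$ if
$\epsilon\ne0$, and $j_0=3$ if $\epsilon=0$. Let $j_*$ be the least integer
among $2r$ and $r+\fr32$.

By induction, $f_j=0$ for $0<j<\min(j_0,j_*)$, and $f_j$ is a polynomial in
$\lambda$ of exact degree $j-j_0$ for $j_0\le j<j_*$. If $j_*\ge j_0$, the
equation at $j=j_*$ therefore requires a nonzero polynomial in $\lambda$ to
vanish. Hence $j_*<j_0$. This leaves only $r=\fr12$, or $r=1$ with $\kappa=0$.
For $r=1$ both integer and half-integer exponents occur, so only the weak
property is possible.

The systems with $r=\fr12$ and $\kappa\ne0$ are all in our list, so let
$\kappa=0$. At a pole of $p$, placed at $z=0$, the function $2u_0/z^2$ is a
power series in $z^6$ with constant term $1$. The ODE is
\[
(\p_z+\lambda)\Bigl(u_0^{3/2}\bigl(r^2f-u_0^{-1}(u_0^{-1}f')'\bigr)\Bigr)
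+\fr\g2u_0^{-3/2}f'=0 .
\]
For $f=\sum f_kz^k$ it gives
\[
k\bigl((k-3)^2-\g\bigr)f_k+\lambda(k-1)(k-4)f_{k-1}+\dots=0,
\]
where the omitted terms involve only $f_i$ and $\lambda f_i$ with $i\le k-6$.
Write $\g=n^2$. The exponents are $0$ and $3\pm n$, so we may take $2n$ to be
a positive integer, with $n\ne3$.

Start the series at $k=3-n$. If $2n$ is odd, the condition at $k=3+n$ is a
polynomial in $\lambda$ of exact degree $2n$. If $n\ge4$ is an integer, the
condition at $k=0$ has exact degree $n-3$. So $\g=1$ or $\g=4$, and the list
(a)--(e) is necessary.

\subsection{Continuation across poles}

To prove sufficiency we look for variables in which the equations are regular,
and apply the following lemma.

\claim{Let a vector of $\Lambda$-valued functions, holomorphic on the cover of
the complement of $\Gamma$, solve a system of differential equations. Suppose
that its body is holomorphic across $\Gamma$, and that the equations are
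holomorphic near this body. Suppose also that their linearisation at the body
is a square first order system for which $\Gamma$ is noncharacteristic. Then
the vector is holomorphic across $\Gamma$.}

\proof Expand in a basis of $\Lambda$. Each component of positive degree
solves the linearised system, with a source built from components of lower
degree. By induction the source is holomorphic across $\Gamma$. Zerner's
theorem \cite{zer} states that a holomorphic solution of such a linear system
continues across a noncharacteristic real hypersurface. Apply it to
${\rm Re}\,z=0$.\done

We write $W=u_x$ and $\f=\xi_x$. We shall use coordinates $(Y,T)$ in which
$T=t$ and $Y-y$ is nilpotent, functions of $Y$ being defined by finite Taylor
expansion. Write $x=X(Y,T)$, with body $X_0$.

It is enough to show that $u$, $\xi$ and $X$ are meromorphic in $(Y,T)$.
Indeed, $X(Y,t)=X_0(y,t)$ can be solved for $Y-y$ degree by degree, and each
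step only divides by $X_{0y}=1/p$. Our variables are modelled on the
lagrangian treatment of wave breaking \cite{bc}, and on reciprocal
transformations with fermions \cite{lpt,tly}.

\medskip\noindent{\bf The cases with $\delta=\epsilon=0$.}
Put $\eta=P\chi$ and $m=P^2+\chi\chi_x$, that is, $P^2=m-\eta\eta_x/m$.
Substitution turns \eqref{nf} into
\begin{equation}\label{free}
P_t+(uP+\fr\g2\chi\f)_x=0,\qquad
\chi_t+u\chi_x+\fr12u_x\chi+\fr\g2P\f=0 .
\end{equation}
Define $dY=P\,dx-(uP+\fr\g2\chi\f)\,dt$, and put
\[
\T=\chi/P=\eta/m,\qquad\rho^2=P/m,\qquad J=X_Y=1/P=\rho^2+\T\T_Y .
\]
Then $\p_T=\p_t+(u+\fr\g2\T\f)\p_x$, and the system becomes
\begin{equation}\label{lag}
\begin{aligned}
u_Y&=JW,&W_Y&=Ju-\rho^{-2},&2\rho_T&=\rho(W+\g r^2\T\xi),\\
\xi_Y&=J\f,&\f_Y&=r^2J\xi-\rho^{-2}\T,&2\T_T&=W\T-\g\f .
\end{aligned}
\end{equation}
The equation for $\rho_T$ follows from $J_T=(u+\fr\g2\T\f)_Y$ and the equation
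for $\T_T$. Introduce
\[
H=\rho W,\qquad Q=W_T+\fr12W^2-\fr12u^2+\g r^2\f\xi,\qquad\beta=\T_Y/\rho .
\]
Differentiating these and using \eqref{lag}, we obtain
\begin{equation}\label{aux}
\begin{aligned}
Q_Y&=(Ju)_T,\\
H_T&=\rho(Q+\fr12u^2)+\fr\g2r^2(H\T-2\rho\f)\xi,\\
2\beta_T&=(\g-1)\rho^{-3}\T+\rho(u\T-\g r^2\xi).
\end{aligned}
\end{equation}
At a double pole of $p$, the bodies $\rho_0=p^{-1/2}$ and $H_0=2\rho_{0t}$ are
holomorphic. So are the bodies of $X$, $u$ and $Q$, since their
$y$-derivatives are holomorphic and $z_y\ne0$.

For $\g=1$, put $C=\f-W\T$. Then $J=\rho(\rho+\T\beta)$ and
\begin{align*}
X_Y&=J,&u_Y&=(\rho+\T\beta)H,\\
Q_Y&=(Ju)_T,&2\rho_T&=H+r^2\rho\T\xi,\\
\T_Y&=\rho\beta,&H_T&=\rho(Q+\fr12u^2)-\fr12r^2(H\T+2\rho C)\xi,\\
\xi_Y&=JC+\rho H\T,&2\beta_T&=\rho(u\T-r^2\xi),\\
C_Y&=r^2J\xi-\rho^2u\T-H\beta .
\end{align*}
This system is polynomial. The principal symbol of its linearisation is
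triangular, with nonzero multiples of $z_y$ and $z_t$ on the diagonal. So the
lemma applies.

For $\g=4$ the fermion is more singular. Put
\[
A=\rho^3\beta,\qquad Z=\rho^{-3}A_Y,\qquad B=\T+WA,\qquad
C=\f-WB+\fr12W^2A,
\]
and abbreviate $K=BA$ and $\Psi=\rho\T=\rho B-HA$. The product of $K$ with any
of $A,B,\T,\Psi,K$ is zero. From \eqref{lag},
\begin{equation}\label{ab}
\begin{gathered}
J=\rho^2+\rho^{-2}K,\qquad A_Y=\rho^3Z,\qquad B_Y=\rho^2(uA+HZ),\\
K_Y=\rho^2\Psi Z,\qquad C_Y=r^2J\xi-\rho^2uB-\fr12\rho H^2Z .
\end{gathered}
\end{equation}
The remaining singular terms are removed by the substitutions
\begin{gather*}
\tilde X=X+KW,\qquad\tilde u=u+\fr12KW^2,\qquad\tilde Q=Q+(KWu)_T,\\
\tilde\xi=\xi+KWC,\qquad\tilde C=C+r^2KW\xi .
\end{gather*}
In the equation for $B_Y$ we may replace $u$ by $\tilde u$. From \eqref{lag},
\eqref{aux} and \eqref{ab} we find
\begin{align*}
\tilde X_Y&=\tilde J:=\rho^2(1+K\tilde u)+\rho H\Psi Z,\\
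\tilde u_Y&=\rho H(1+K\tilde u)+\fr12H^2\Psi Z,\\
\tilde\xi_Y&=\tilde J\tilde C+\rho HB-\fr12H^2A-\fr12H^3KZ,\\
\tilde C_Y&=r^2\tilde J\tilde\xi-\rho^2\tilde uB-\fr12\rho H^2Z,\\
\tilde Q_Y&=(\tilde J\tilde u+\fr12KH^2)_T,\\
2\rho_T&=H+4r^2\Psi\tilde\xi,\\
H_T&=(1-K\tilde u)\Bigl(\rho\bigl(\tilde Q+\fr12\tilde u^2
 +4r^2K\tilde u\tilde C\tilde\xi\bigr)-H(K\tilde u)_T\Bigr)
 -2r^2(HB+2\rho\tilde C)\tilde\xi .
\end{align*}
In the last line we have used the definition of $Q$ to eliminate $W_T$.

It remains to evolve $Z=\beta_Y+3\beta\rho_Y/\rho$. Put $E=u\T-4r^2\xi$. Then
\begin{align*}
2Z_T&=\rho^{-3}(3\T+\rho^4E)_Y+3\beta(W+4r^2\T\xi)_Y\\
&=4(\rho E)_Y-3\rho H\Psi+12r^2\rho^3\f .
\end{align*}
The right hand side is polynomial in the new variables, because
\begin{align*}
\rho E&=\tilde u\Psi-4r^2(\rho\tilde\xi-HK\tilde C),\\
\rho^2\f&=\rho^2\tilde C-r^2\rho HK\tilde\xi+\rho HB-\fr12H^2A .
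\end{align*}
We now have a closed polynomial system for
$\tilde X,\tilde u,\tilde Q,\rho,H$ and $A,B,Z,\tilde C,\tilde\xi$. All terms
containing $K$ drop out of its linearisation, whose principal symbol is again
triangular. So the lemma applies, and $X$, $u$ and $\xi$ are meromorphic.

\medskip\noindent{\bf The case $\delta\ne0$, $\epsilon=0$.}
Here we take $X$ to be a solution of $X_T=u$ with body $X_0$, so that
$\p_T=\p_t+u\p_x$. Put $\rho^2=X_Y$, $H=\rho W$ and
\[
G=\f_T+\delta\f_x+\fr\g2W\f,\qquad
\Pi=u^2+\fr12W^2+{\cal F}-(u_T)_x,
\]
where
\[
{\cal F}=\fr\g2(3r^2\xi\f+\f\f_x)
=\fr\g2\bigl(3r^2\xi\f+\delta^{-1}\f(G-\f_T)\bigr).
\]
The two equations \eqref{nf} read $\Pi_x=-u_T$ and
\[
G_x=\fr{\g-1}2W\f_x+r^2(\xi_T+\delta\f+\fr32W\xi)+\fr\g2u\f .
\]
Abbreviate $\Phi=\rho\f_x=\delta^{-1}\bigl(\rho(G-\f_T)-\fr\g2H\f\bigr)$. We
obtain the polynomial system
\begin{gather*}
X_Y=\rho^2,\qquad u_Y=\rho H,\qquad\Pi_Y=-\rho^2u_T,\qquad 2\rho_T=H,\\
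H_T=\rho(u^2+{\cal F}-\Pi),\qquad\xi_Y=\rho^2\f,\qquad\f_Y=\rho\Phi,\\
G_Y=\fr{\g-1}2H\Phi+r^2\rho(\rho\xi_T+\delta\rho\f+\fr32H\xi)
+\fr\g2\rho^2u\f .
\end{gather*}
Its body is holomorphic, as before. Every derivative on a right hand side
carries a factor $\rho$, whose body vanishes on $\Gamma$. So the lemma
applies.

\subsection{Continuation across zeros}

At a zero of $p$ we have $x_y=1/p$, so $x\mp\log z$ is holomorphic. The
symmetry $(x,t,\xi)\mapsto(-x,-t,i\xi)$ allows us to choose the upper sign.
Then $w=e^x$ and $t$ are local coordinates, and $\Gamma=\{w=0\}$. Put
\[
u=v/w,\qquad m=w^2n,\qquad\eta=w^{3/2}e,\qquad\f=w^{-1/2}f .
\]
All our systems have $\epsilon=0$, and \eqref{nf} becomes
\begin{equation}\label{w}
\begin{gathered}
n_t+vn_w+2v_wn+\fr\g2(3ef_w+e_wf)=0,\qquad v_w=wk,\qquad k_w=-n,\\
e_t+(v+\delta w)e_w+\fr32(v_w+\delta)e+\fr\g2nf=0 .
\end{gathered}
\end{equation}
The bodies of $v,k,n$ are holomorphic. The body of $v$ equals $\p_tw$ at fixed
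$y$, so it does not vanish on $\Gamma$.

For $r=\fr12$, write $\xi=w^{-1/2}g$. Then $g_{ww}=-e$ and $f=wg_w-\fr12g$.
With $g$ and $g_w$ as further unknowns, \eqref{w} is polynomial and $\Gamma$
is noncharacteristic. By the lemma $v$ and $g$ are holomorphic. This completes
cases (a)--(c).

For $r=1$ we have $\delta=0$. Put $s=\sqrt w$, $P=w\hat P$ and
$\chi=s\hat\chi$. The equations \eqref{free} keep their form, with
$(w,v,f,\hat P,\hat\chi)$ in place of $(x,u,\f,P,\chi)$. Introduce
\[
I_-=(\xi+\f)/w,\qquad I_+=w(\xi-\f),\qquad j=v\hat P+\fr\g2\hat\chi f,
\]
and abbreviate $F=sf=\fr12(s^4I_--I_+)$. The system becomes
\begin{align*}
j_s&=-2(s\hat P)_t,&v_s&=2s^3k,\\
v\hat\chi_s&=-2s\hat\chi_t-s^3k\hat\chi-\g\hat PF,
&k_s&=-2s\hat P^2-\hat\chi\hat\chi_s,\\
(I_-)_s&=-2\hat P\hat\chi,&(I_+)_s&=2s^4\hat P\hat\chi .
\end{align*}
Although $\hat P$ has a pole at $s=0$, the identities $\hat\chi^2=F^2=0$ give
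\begin{align*}
vs\hat P&=sj-\fr\g2\hat\chi F,&v\hat P\hat\chi&=j\hat\chi,\\
v^2s\hat P^2&=sj^2-\g j\hat\chi F,&v\hat PF&=jF .
\end{align*}
So the system is holomorphic in the unknowns $j,v,k,\hat\chi,I_\pm$, and it
can be solved for their $s$-derivatives. By the lemma they are holomorphic in
$(s,t)$. This completes cases (d) and (e), and the proof.\done

\section{Outlook}

Among the $H^1$ geodesic flows \eqref{geo} there are two integrable systems in
the sense of local hierarchies: Kuper-CH and \eqref{new}. Neither is
supersymmetric. The Painlev\'e behaviour found in \cite{ds} persists for the
full superCH system over every Grassmann algebra, but it does not come with a
local hierarchy. The systems (c) show that even the strict Painlev\'e property
need not do so. Our argument does not exclude nonlocal structures for
(c)--(e).

We have not found a second hamiltonian structure for \eqref{new}, and its
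soliton solutions remain to be constructed. The algebras $D(2,1;\alpha)$ have
appeared before in supersymmetric Toda theory \cite{em}. The orders
$5,7,11,13,\dots$ also recall the fifth order supersymmetric KdV equation of
Tian and Liu, which has a recursion operator of order six (see \cite{tw}). It
would be interesting to know whether \eqref{new} is reciprocally related to a
negative flow of that hierarchy.

\end{document}
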